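\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\rec}{\mathit{rec}}
\newcommand{\ab}{\mathit{ab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lang}{\longrightarrow}

\title{\bf The Tame Hurewicz Theorem\\ without Resolution of Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\ge 0$, an integer $m\ge 1$, and a separated $k$-scheme $X$ of finite type with arbitrary singularities. Geisser and Schmidt \cite{GS} used parallel transport to pair the Suslin homology group $H_1^S(X,\Z/m\Z)$ with the group $H^1_t(X,\Z/m\Z)$ of classes of tame torsors. The dual of the latter is $\pi_1^{t,\ab}(X)/m$, so their pairing defines a reciprocity map. This note gives a short proof of the following result.

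\begin{theorem}\label{main}
For all $X$ and $m$, the reciprocity map
\[
\rec_X\colon H_1^S(X,\Z/m\Z)\lang \pi_1^{t,\ab}(X)/m
\]
is an isomorphism of finite abelian groups.
\end{theorem}

This contains the main theorem of \cite{GS}, which asserts that $\rec_X$ is surjective, and that it is an isomorphism of finite groups if $p\nmid m$ or if resolution of singularities holds in dimension $\le \dim X+1$. There, injectivity is obtained by comparing orders. The count rests on the comparison theorem of Suslin and Voevodsky \cite{SV} for $p\nmid m$, and on resolution, blow-up sequences, duality for cycle complexes \cite{Ge} and motivic cohomology for the $p$-part. None of these is used here. To our knowledge the resolution hypothesis had not been removed before. Ghosh and Krishna \cite{GK} removed it from the related Rojtman theorem for varieties with a smooth projective compactification. H\"ubner and Schmidt \cite{HS} conjecture a comparison in all degrees, which we do not address.

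\medskip
Our model is a familiar argument in topology. A singular $1$-cocycle $c$ on a manifold can locally be written as $dg$. The local primitives $g$ differ by constants, and they glue to a covering with monodromy $c$. Conversely, an abelian covering without monodromy is trivial, because its connected components are path connected.

Both halves carry over to Suslin cochains. Since Jacobians are divisible, any two points of a connected scheme are joined by an algebraic path modulo $m$. This gives the second half at once. Applied to the generic point of $X$, the same fact produces primitives on a generically finite cover. By de Jong's theorem we may take this cover to be open in a smooth scheme $Y$ which is proper over $X$, and by Voevodsky's injectivity theorem the primitives extend to all of $Y$. Proper descent then yields the required torsor on $X$. The extension of function fields is allowed to be inseparable, which is why the case $p\mid m$ presents no obstacle. Apart from the three general theorems just named, we need only Bertini's theorem, classical facts about curves and the basic properties of finite correspondences. In particular, no result of \cite{GS} is assumed.

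\medskip
The pairing and its topological interpretation are due to \cite{GS}. The use of the divisibility of Jacobians goes back to Suslin's rigidity theorem \cite{Su}, and the idea of studying Suslin cohomology locally for proper coverings to \cite{SV}. Our tameness argument uses the covering of a curve induced by multiplication on its Jacobian, as in \cite{Se} and \cite[\S4]{GS}.

\section{Paths and primitives}

Unless another base field is named, schemes are separated and of finite type over $k$. We put $\Lambda=\Z/m\Z$. The Chinese remainder theorem splits all groups and maps under consideration, so we assume that $m$ is a prime power.

For smooth $V$, let $\Cor(V,X)$ be the group of finite correspondences, that is, the free abelian group on the integral closed subschemes of $V\times X$ which are finite and surjective over a component of $V$. See \cite[Lectures 1 and 2]{MVW} for their composition. A correspondence $\alpha$ has a value $\alpha(s)$ at each $s\in V(k)$, which is a zero-cycle on $X$. We identify $\Delta^1$ with $\A^1$ and write $\partial\gamma=\gamma(1)-\gamma(0)$ for $\gamma\in\Cor(\Delta^1,X)$.

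The Suslin cochain complex is
\[
C^\bullet(X)=\Hom(\Cor(\Delta^\bullet,X),\Lambda).
\]
Its cohomology $H^n_S(X)$ equals $\Hom(H_n^S(X,\Lambda),\Lambda)$, since $\Lambda$ is an injective module over itself. A $0$-cochain is an arbitrary function $g\colon X(k)\to\Lambda$, extended linearly to zero-cycles, and $dg(\gamma)=g(\partial\gamma)$. Cochains pull back along morphisms and finite correspondences. We have $H^1_S(\Spec k)=0$, and the usual prism argument gives $H^1_S(V)\cong H^1_S(V\times\Delta^1)$ for smooth $V$ \cite[Cor.~2.24]{MVW}. Thus $H^1_S$ is a homotopy invariant presheaf with transfers.

\begin{definition}
Let $W$ be separated and of finite type over a field $K$. Two points $x,y\in W(K)$ are \emph{linked} if
\[
x-y=\partial\gamma+mE
\]
for some $\gamma\in\Cor_K(\Delta^1_K,W)$ and some zero-cycle $E$ on $W$.
\end{definition}

This is an equivalence relation, and it is preserved by morphisms. The next lemma is the easy direction of \cite[Thm.~3.1]{SV}, taken modulo $m$.

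\begin{lemma}\label{curve}
Let $K$ be a field such that $K^\times$ is $m$-divisible. Let $\bar C$ be a smooth, projective, geometrically connected curve over $K$, and let $C$ be the complement of a finite set $D$ of rational points. If $x,y\in C(K)$ and $x-y\in m\Pic(\bar C)$, then $x$ and $y$ are linked on $C$.
\end{lemma}

\begin{proof}
Write $x-y=\divi(f)+mE$ on $\bar C$. At each point of $D$ the order of $f$ is divisible by $m$ and its leading coefficient is an $m$-th power. By weak approximation, we can therefore change $f$ by an $m$-th power so that $f=1$ on $D$. Then $E$ is supported on $C$. If $f$ is constant, take $\gamma=0$. Otherwise $t=1/(1-f)$ is a finite morphism $\bar C\to\P^1_K$ with $t^{-1}(\Delta^1_K)\subset C$. Its transposed graph defines $\gamma\in\Cor_K(\Delta^1_K,C)$ with $\partial\gamma=\divi((t-1)/t)=\divi(f)$.
\end{proof}

\begin{lemma}\label{connected}
On a connected scheme over an algebraically closed field $K$, any two $K$-points are linked. In particular, every $g\in C^0(X)$ with $dg=0$ is locally constant.
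\end{lemma}

\begin{proof}
By transitivity we may assume that the scheme is irreducible. Two distinct points then lie on an irreducible curve \cite[\S6, Lemma]{Mu}. Lift them to its normalization $C$. Both $K^\times$ and $\Pic^0(\bar C)$ are divisible, so Lemma~\ref{curve} applies.
\end{proof}

\begin{lemma}\label{spread}
Let $K$ be an extension field of $k$, and suppose that $x\in X(K)$ is linked on $X_K$ to a point $x_0\in X(k)$. Then there is a smooth connected $V$ with $k(V)\subset K$ and a morphism $v\colon V\to X$ inducing $x$, such that $v^*\colon H^1_S(X)\to H^1_S(V)$ is zero.
\end{lemma}

\begin{proof}
The terms of a relation $x-x_0=\partial\gamma+mE$ are defined over a finitely generated subfield of $K$. As $k$ is perfect, this is the function field of a smooth $V$. After shrinking $V$, they extend to a morphism $v\colon V\to X$ and to correspondences $\Gamma\in\Cor(V\times\Delta^1,X)$ and $\mathcal E\in\Cor(V,X)$ with
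\[
v-x_0=\Gamma|_{V\times 1}-\Gamma|_{V\times 0}+m\mathcal E .
\]
The right hand side acts as zero on $H^1_S(X)$ by homotopy invariance. So does the constant map $x_0$, because $H^1_S(\Spec k)=0$.
\end{proof}

\begin{definition}
Let $c\in C^1(X)$ be a cocycle, and let $\alpha$ be a morphism $V\to X$, or a finite correspondence from a smooth $V$ to $X$. A \emph{primitive} of $c$ along $\alpha$ is a function $g\colon V(k)\to\Lambda$ such that $dg=\alpha^*c$ on each member of some Zariski open covering of $V$.
\end{definition}

Primitives pull back along morphisms $V'\to V$, and the sum of primitives along $\alpha$ and $\beta$ is a primitive along $\alpha+\beta$. By Lemma~\ref{connected}, two primitives along the same $\alpha$ differ by a locally constant function.

\section{Torsors and parallel transport}

In this section we describe the pairing of \cite{GS} in terms of functions on closed points. Let $\pi\colon\T\to X$ be an \'etale $\Lambda$-torsor. It is \emph{tame} if its pull-back to every smooth connected curve $C\to X$ is tamely ramified on the smooth compactification $\bar C$. This is no condition if $p\nmid m$. If $m$ is a power of $p$, it means that the pull-back extends to a torsor on $\bar C$.

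A \emph{marking} of $\T$ is a $\Lambda$-equivariant function $h\colon\T(k)\to\Lambda$, with no continuity required. Markings exist, and any two differ by $g\circ\pi$ for some $g\in C^0(X)$. We fix one. For smooth $V$, a \emph{lift} of $\alpha\in\Cor(V,X)$ is an element $\tilde\alpha\in\Cor(V,\T)$ with $\pi\circ\tilde\alpha=\alpha$. It gives the function $\tilde\alpha^*h\colon s\mapsto h(\tilde\alpha(s))$ on $V(k)$.

\begin{lemma}[cf.\ {\cite[Prop.~6.12]{MVW}}]\label{lift}
Lifts of $\alpha$ exist \'etale locally on $V$. If $\tilde\alpha_1$ and $\tilde\alpha_2$ are lifts, then $\tilde\alpha_1^*h-\tilde\alpha_2^*h$ is locally constant.
\end{lemma}

\begin{proof}
Let $Z\subset V\times X$ be closed and finite over $V$. A finite algebra over a strictly henselian ring is a product of strictly henselian rings. Hence, \'etale locally on $V$, the pull-back of $\T$ to $Z$ has a section $\sigma\colon Z\to V\times\T$. If $Z$ contains the support of $\alpha$, then $\sigma_*\alpha$ is a lift.

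For the second assertion put $\beta=\tilde\alpha_1-\tilde\alpha_2$, and let $Z$ be the image of its support. As \'etale maps are open, we may localize and assume that $V$ is connected and that $\sigma$ exists. Write $\beta=\sum n_jW_j$ with $W_j$ integral. Each $W_j$ lies in a single translate $\sigma(Z)+a_j$ with $a_j\in\Lambda$, so
\begin{equation}\label{degree}
\beta^*h=\big(\sigma_*(\pi\circ\beta)\big)^*h+\sum_j n_j\deg(W_j/V)\,a_j .
\end{equation}
This is constant because $\pi\circ\beta=0$.
\end{proof}

\begin{definition}
A \emph{branch} of $h$ along $\alpha\in\Cor(V,X)$ is a function $V(k)\to\Lambda$ which, \'etale locally on $V$, has the form $\tilde\alpha^*h+a$ for a lift $\tilde\alpha$ and a constant $a\in\Lambda$.
\end{definition}

Like primitives, branches can be added and pulled back along morphisms $V'\to V$, since this is true of lifts. By Lemma~\ref{lift}, two branches along the same $\alpha$ differ by a locally constant function, and the branches over the \'etale $V$-schemes form a $\Lambda$-torsor $\alpha^*\T$ on $V$. If $\alpha$ is a morphism, this is the usual pull-back. The construction is compatible with composing $\alpha$ with a morphism on either side: lifts go to lifts, and every map of torsors is an isomorphism.

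\begin{lemma}\label{simplex}
If $\T$ is tame and $n\in\{1,2\}$, then $h$ has a branch along every $\alpha\in\Cor(\Delta^n,X)$.
\end{lemma}

\begin{proof}
We must show that $\alpha^*\T$ is trivial. First let $n=1$. If $p\nmid m$, every $\Lambda$-torsor on $\A^1$ is trivial, so let $m$ be a power of $p$. By additivity we may assume that $\alpha$ is an integral curve. Let $C$ be its normalization and $\tau\in\Cor(\P^1,\bar C)$ the transposed graph of the induced map $\bar C\to\P^1$. By tameness, $\T|_C$ extends to a torsor $\bar\T$ on $\bar C$, and we extend the marking arbitrarily. Then $\alpha^*\T$ is the restriction of $\tau^*\bar\T$, which is trivial because $\P^1$ is simply connected.

Now let $n=2$. By the first case, $\alpha^*\T$ is trivial on every line in $\Delta^2$. Bertini's theorem \cite[Thm.~6.3\,(4)]{Jo} says that the preimage of a general line under a dominant morphism from an irreducible variety to $\A^2$ is irreducible. Hence every connected component of $\alpha^*\T$ has degree one over $\Delta^2$.
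\end{proof}

For tame $\T$ we can now define a cochain $c_h\in C^1(X)$ by
\[
c_h(\gamma)=b(1)-b(0),
\]
where $b$ is any branch of $h$ along $\gamma\in\Cor(\Delta^1,X)$.

\begin{proposition}\label{pairing}
The cochain $c_h$ is a cocycle, and $\T\mapsto[c_h]$ defines a homomorphism
\[
\Phi\colon H^1_t(X,\Lambda)\lang H^1_S(X)=\Hom(H_1^S(X,\Lambda),\Lambda).
\]
The corresponding pairing is the one which defines $\rec_X$.
\end{proposition}

\begin{proof}
A branch along $\alpha\in\Cor(\Delta^2,X)$ restricts to branches along the three faces, and the alternating sum of their increments is zero. So $c_h$ is a cocycle. Replacing $h$ by $h+g\circ\pi$ adds $\gamma^*g$ to the branches along $\gamma$, hence adds $dg$ to $c_h$. Finally, $h_1+h_2$ marks the sum $\T_1+\T_2$ of two marked torsors. Using the lifts defined by sections $\sigma_1$, $\sigma_2$ and $\sigma_1+\sigma_2$, we see that $c_{h_1+h_2}=c_{h_1}+c_{h_2}$.

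It remains to compare definitions. In \cite[\S2]{GS}, the pull-back of $\T$ along an integral correspondence $Z$ is the transfer of $\T|_Z$. A section $\sigma$ of $\T|_Z$, given \'etale locally on $V$, induces a section of the transfer. Adding a locally constant function to $\sigma$ changes the induced section by the sum of the values of this function on the components, weighted by their degrees. By \eqref{degree}, the functions $(\sigma_*Z)^*h$ obey the same rule. Thus the pull-back of \cite{GS} is our $\alpha^*\T$. Its fibre over $s$ is $\sum n_i\T_{x_i}$, where $\alpha(s)=\sum n_ix_i$, and evaluating branches at $s$ is the trivialization of this sum given by $h$.

If $\partial\gamma\equiv0 \bmod m$, then $\langle\gamma,\T\rangle$ is defined as the difference between parallel transport and the tautological identification of the fibres of $\gamma^*\T$ over $0$ and $1$. The latter comes from the canonical trivializations of $m\T_x$ and $\T_x-\T_x$, which agree with those given by $h$. It therefore becomes the identity of $\Lambda$, whereas parallel transport takes $b(0)$ to $b(1)$. Hence $\langle\gamma,\T\rangle=c_h(\gamma)$.
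\end{proof}

\section{Primitives on alterations}

We recall two general theorems.

\begin{itemize}
\item[(A)] (de Jong \cite[Thm.~4.1]{dJ}) Every integral scheme over $k$ admits a proper, surjective, generically finite morphism from a smooth connected scheme.
\item[(B)] (Voevodsky \cite{Vo}; see \cite[Thm.~11.3]{MVW}) Let $F$ be a homotopy invariant presheaf with transfers on smooth $k$-schemes. If $Y$ is smooth and an element of $F(Y)$ vanishes on a dense open subscheme, then it vanishes Zariski locally on $Y$.
\end{itemize}

\begin{proposition}\label{cover}
There is a proper surjective morphism $f\colon Y\to X$ along which every cocycle $c\in C^1(X)$ has a primitive.
\end{proposition}

\begin{proof}
Treating the irreducible components separately, we may assume that $X$ is integral. Let $K$ be an algebraic closure of $k(X)$. By Lemma~\ref{connected}, the generic point in $X(K)$ is linked to a point of $X(k)$. Lemma~\ref{spread} gives $v\colon V\to X$ with $k(V)$ finite over $k(X)$ and $v^*=0$ on $H^1_S(X)$. Apply (A) to the normalization of $X$ in $k(V)$. We obtain a smooth connected $Y$ and a proper surjection $f\colon Y\to X$ which factors through $v$ on a dense open subscheme of $Y$.

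For any cocycle $c$, the class of $f^*c$ vanishes on this open subscheme. By (B) with $F=H^1_S$, there is a covering of $Y$ by finitely many nonempty open subschemes $Y_i$, and there are functions $g_i\in C^0(Y_i)$ with $dg_i=f^*c$ on $Y_i$. Subtracting constants, we can make all $g_i$ vanish at a point of $\bigcap Y_i$. The intersections $Y_i\cap Y_j$ are connected, so the $g_i$ agree on them by Lemma~\ref{connected}. They glue to a primitive along $f$.
\end{proof}

\section{Proof of the main theorem}

A $\Lambda$-module embeds into its double dual, and is isomorphic to it when the dual is finite. In view of Proposition~\ref{pairing}, Theorem~\ref{main} is therefore a consequence of the following statement.

\begin{theorem}
The map $\Phi\colon H^1_t(X,\Lambda)\to H^1_S(X)$ is an isomorphism of finite groups.
\end{theorem}

We prove this in five steps.

\medskip\noindent
\emph{Step 1}: $\Phi$ is injective.

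\medskip\noindent
Let $\pi\colon\T\to X$ be tame with $c_h=dg$. Replacing $h$ by $h-g\circ\pi$, we may assume that $c_h=0$. For $\gamma\in\Cor(\Delta^1,\T)$, the function $\gamma^*h$ is a branch along $\pi\circ\gamma$. Hence $dh(\gamma)=c_h(\pi\circ\gamma)=0$, and $h$ is locally constant by Lemma~\ref{connected}. The open and closed subscheme $\{h=0\}$ of $\T$ has one point in each closed fibre, so it is a section.

\medskip\noindent
\emph{Step 2}: Construction of a marked torsor from a cocycle $c\in C^1(X)$.

\medskip\noindent
Fix $f\colon Y\to X$ as in Proposition~\ref{cover}, and let $g$ be a primitive of $c$ along $f$. The function
\[
\phi(y,y')=g(y)-g(y')
\]
on $Y\times_XY$ is the difference of two primitives along the same morphism, so it is locally constant. It satisfies $\phi(y,y')+\phi(y',y'')=\phi(y,y'')$ and thus defines a descent datum on the trivial torsor $Y\times\Lambda$. Proper surjective morphisms are of effective descent for finite \'etale schemes \cite[IX, Thm.~4.12]{SGA1}. We obtain a $\Lambda$-torsor $\T$ on $X$, determined up to isomorphism by $\phi$, and an $X$-morphism $\sigma\colon Y\to\T$ with
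\[
\sigma(y)=\sigma(y')+\phi(y,y').
\]
By this identity, $h(\sigma(y)+a)=g(y)+a$ is a well-defined marking of $\T$. Note that $\sigma^*h=g$.

\medskip\noindent
\emph{Step 3}: If $V$ is a smooth curve and $\alpha\in\Cor(V,X)$, then every primitive $u$ of $c$ along $\alpha$ is a branch of $h$ along $\alpha$.

\medskip\noindent
The claim is \'etale local on $V$, so we may assume that $V$ is connected and that there is a branch $b$ along $\alpha$. We show that $u-b$ is constant.

Over an algebraic closure of $k(V)$, the cycle $\alpha$ is a linear combination of points of $X$, and these lift to points $y_j$ of $Y$. Let $q\colon B\to V$ be the normalization of $V$ in a finite extension over which all $y_j$ are defined. Since the support of $\alpha$ is finite over $V$ and $f$ is proper, the $y_j$ extend to morphisms $y_j\colon B\to Y$. We have
\[
\alpha\circ q=\sum n_j\,(f\circ y_j)
\]
for suitable $n_j\in\Z$, as this holds at the geometric generic point of $B$. Consider the function $w=\sum n_j\,y_j^*g$ on $B(k)$. It is a primitive along $\alpha\circ q$, because $g$ is a primitive along $f$. It is also a branch along $\alpha\circ q$, coming from the lift $\sum n_j(\sigma\circ y_j)$. As $B$ is connected, both $q^*u-w$ and $q^*b-w$ are constant. As $q$ is surjective, so is $u-b$.

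\medskip\noindent
\emph{Step 4}: $\T$ is tame.

\medskip\noindent
We may assume that $m$ is a power of $p$. Let $\psi\colon C\to X$ be a morphism from a smooth connected curve, let $x_0\in C(k)$, and let $J$ be the Jacobian of $\bar C$. Multiplication by $m$ factors as $J\to J'\to J$, where the first isogeny is purely inseparable and the second is \'etale. Pull back $J'\to J$ along the map $\bar C\to J$, $x\mapsto x-x_0$, and choose a connected component $\bar C'$. This is a finite \'etale covering of $\bar C$. Let $K$ be the perfect closure of $k(\bar C')$ and $\eta\in C(K)$ the generic point.

The point $\eta-x_0\in J(K)=\Pic^0(\bar C_K)$ lifts to $J'(K)$ by construction. Since $K$ is perfect, this point is divisible by $m$ in $J(K)$, and $K^\times$ is $m$-divisible. By Lemma~\ref{curve}, $\eta$ is linked to $x_0$ on $C_K$. Lemma~\ref{spread} gives a smooth curve $v\colon V\to C$ with $k(C)\subset k(V)\subset K$ such that $c$ has a primitive along $\psi\circ v$. By Step~3 this primitive is a branch, so $v^*\psi^*\T$ is trivial. Hence $\psi^*\T$ splits over $K$. Being \'etale, it already splits over $k(\bar C')$, and so it is unramified at every point of $\bar C$.

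\medskip\noindent
\emph{Step 5}: $\Phi$ is surjective and $H^1_S(X)$ is finite.

\medskip\noindent
Let $\gamma\in\Cor(\Delta^1,X)$. Since $H^1_S(\Delta^1)=0$, we have $\gamma^*c=du$ for some $u\in C^0(\Delta^1)$. By Step~3, $u$ is a branch of $h$ along $\gamma$. Therefore
\[
c(\gamma)=(\gamma^*c)(\id_{\Delta^1})=u(1)-u(0)=c_h(\gamma),
\]
and $\Phi(\T)=[c]$. Finally, $Y$ does not depend on $c$, and there are only finitely many locally constant functions $\phi\colon Y\times_XY\to\Lambda$. So only finitely many torsors $\T$ occur up to isomorphism, and $H^1_S(X)$ is finite. \qed

\end{document}
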